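\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\vol}{vol}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\scrF}{\mathscr F}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the non-linearity of exotic $\widetilde A_2$-lattices\\ and Lyapunov exponents along flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a cocompact lattice of a locally finite $\widetilde A_2$-building $X$. Bader, Caprace and L\'ecureux proved that $X$ is Bruhat--Tits as soon as $\Gamma$ has a linear representation with infinite image over some commutative unital ring. We give a short proof of their theorem. The multiplicative ergodic theorem, applied along a random flat, turns almost every perspectivity of the plane at infinity into a linear map. It follows that the projectivity group is linear, and this allows us to construct the elations of the plane directly. The proof uses neither the ergodicity of any flow nor the theory of algebraic groups.
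\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Which $\widetilde A_2$-buildings have a linear lattice?}

Let $X$ be a locally finite building of type $\widetilde A_2$; as in \cite{BCL}, buildings are assumed to be thick. The boundary of $X$ is a projective plane $\D$. By the classification of Tits \cite{Tits}, \cite[Chapter~28]{Weiss}, that plane is Moufang exactly when $X$ is the building of $\PGL_3(D)$ for a finite-dimensional division algebra $D$ over a local field. One then calls $X$ \textbf{Bruhat--Tits}, and otherwise \textbf{exotic}. Our purpose is to give a simple proof of the main theorem of \cite{BCL}, which is Theorem~1.1 there.

\begin{theorem}[Bader--Caprace--L\'ecureux]\label{main}
Let $X$ be an exotic locally finite $\widetilde A_2$-building, and let $\Gamma$ be a discrete subgroup of $\Aut(X)$ with $\Gamma\backslash X$ compact. Then every homomorphism $\Gamma\to\GL_d(R)$, with $d\geq1$ and $R$ a commutative unital ring, has finite image.
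\end{theorem}

\subsection{Proof ingredients}

A routine reduction replaces a representation with infinite image by an unbounded representation on a vector space $V$ over a local field. We keep the overall plan of \cite{BCL}: first the projectivity group of $\D$ is shown to be linear, and then $\D$ is shown to be Moufang. Both steps are carried out differently.

\paragraph*{Perspectivities as linear maps.}
The representation attaches a norm on $V$ to each vertex of $X$. Each point or line of $\D$ therefore filters $V$ by the growth rate of vectors along rays pointing to it. For almost every flat, the six filtrations at its boundary come from a single decomposition $V=\bigoplus V_\lambda$. On $V_\lambda$, the growth rates towards the three boundary points satisfy
\[\lambda_1+\lambda_2+\lambda_3=0.\]
Now let $p$ be a point off a line $L$, and let $z\in L$. The relation says that, among vectors with a given growth rate along the geodesics from $L$ to $p$, the point $z$ and the line $pz$ define the same filtration up to a shift. Hence the perspectivity $z\mapsto pz$ is realized by a linear map (Lemma~\ref{key}). This observation is the heart of the proof. Property~(T) ensures that the filtrations are non-trivial, and a limiting argument passes from almost all projectivities to all of them.

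\paragraph*{Elations from a centre.}
In a continuous representation of the projectivity group, the horocyclic elements centred at a given point are unipotent. If the representation is faithful, they form a nilpotent group. Every central element of that group extends to an elation by an explicit formula, and these elations suffice for the Moufang property.

\paragraph*{Results taken from the literature.}
Besides textbook facts on buildings, CAT(0) spaces and linear groups, we use the multiplicative ergodic theorem (Theorem~\ref{MET}) and three results on which \cite{BCL} also rests. These are the classification recalled above, an embedding lemma for finitely generated domains (see Appendix~\ref{app}), and Kazhdan's property~(T) for groups acting properly and cocompactly on locally finite $\widetilde A_2$-buildings \cite{Pansu}, \cite[\S5.7]{BHV}. No result of \cite{BCL} is assumed.

\subsection{A review of earlier approaches}

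The proof in \cite{BCL} constructs a measured space of embeddings of $\text{tree}\times\RR$ into $X$, the singular Cartan flow, and proves its ergodicity by two Hopf arguments. It then applies the Bader--Furman theory of algebraic gates, together with the amenability of the boundary action. The last step combines the Burger--Mozes theory of groups acting on trees, the structure theory of linear locally compact groups \cite{CS}, and Schleiermacher's characterization of Moufang planes \cite{Sch}. None of these tools is needed below. L\'ecureux and Witzel \cite{LW} have recently streamlined the measure theory and extended the ergodicity theorem to all two-dimensional Euclidean buildings; their non-linearity criterion still goes through the singular Cartan flow and algebraic gates. An earlier route, announced in \cite{BF}, depends on a factor theorem for the boundary, whose proof in \cite{BFL} builds in turn on \cite{BCL}.

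Several of our tools are borrowed. Margulis derived superrigidity from the multiplicative ergodic theorem, with a spectral gap providing a non-zero exponent \cite[Chapter~V]{Margulis}. Joint Lyapunov decompositions for commuting maps are well known; see for instance \cite{Hu}. Our measure on flats is the one underlying the regular Cartan flow of \cite{BCL}, built by counting as in \cite{BFL,LW}. The horocyclic projectivities of Lemma~\ref{horo} were found in \cite[\S4.1]{BCL}; we give a shorter proof. Contraction groups are linked to Moufang conditions in \cite{CDM}, and Proposition~\ref{criterion} is akin to an extension lemma in \cite[\S IV]{BF}.

We do not revisit the other results of \cite{BCL}, such as the ergodicity theorems and the theorem on Galois lattices.

\subsection{Structure of the paper}

Section~\ref{sec:build} collects background. Section~\ref{sec:proj}, in which $\Gamma$ plays no role, gives a criterion for $\D$ to be Moufang. Random flats are described in \S\ref{sec:flats} and their Lyapunov decompositions in \S\ref{sec:lyap}. The criterion is verified in \S\ref{sec:end}. Appendix~\ref{app} contains the reduction to local fields.

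\section{The building and its plane at infinity}\label{sec:build}

General references for this section are \cite{AB} and \cite{Weiss}. We give $X$ its CAT(0) metric with edges of length~$1$, and denote its order by $q\geq2$.

\subsection{Points and lines}\label{sub:points}

Vertices have types in $\ZZ/3\ZZ$, and we orient each edge so that the type increases by one along it. The link of a vertex is a projective plane of order $q$, whose points are the outgoing edges and whose lines are the incoming ones. An outgoing edge \textbf{continues} an incoming edge if they are not incident in the link, that is, if they make an angle $\pi$. Each edge has $q^2$ continuations. In a projective plane, any two lines miss a common point, and dually. So two edges with the same terminus have a common continuation, and two edges with the same origin continue a common edge.

The set $\D_+$ of \textbf{points} of $\D$ consists of the endpoints of the geodesic rays which follow edges forwards. Following edges backwards gives the set $\D_-$ of \textbf{lines}. We identify a line with its set of points, and write $az$ for the line through two distinct points $a,z$. The rays from a vertex to a point and to a line containing it bound a sector, so their first edges are incident in the link. Every triangle of $\D$ bounds a unique apartment. Two apartments with a common flag at infinity share a sector pointing to that flag.

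A point $p$ and a line $L$ are \textbf{opposite at} a vertex $x$ if the rays $[x,p)$ and $[x,L)$ make an angle $\pi$. Such a vertex exists if and only if $p\notin L$.

For $\xi\in\D_\pm$, let $x_n(\xi)$ be the vertex of $[x,\xi)$ at distance $n$ from $x$. We say that $\xi$ and $\xi'$ \textbf{agree to depth $n$} at $x$ if $x_n(\xi)=x_n(\xi')$. For fixed $x$, the classes of these relations form a basis of the topology of $\D_\pm$. There are $(q^2+q+1)q^{2n-2}$ classes of depth $n\geq1$ in each of $\D_+$ and $\D_-$, and we let $\mu_x^\pm$ be the probability measure giving them equal mass. It has full support. If $y$ is another vertex, then $d(x_n(\xi),y_n(\xi))\leq d(x,y)$, so a class of depth $n$ at $x$ meets a bounded number of classes of depth $n$ at $y$. Hence $\mu_y^\pm\leq C\mu_x^\pm$, and null sets in $\D_\pm$ do not depend on the base vertex.

\begin{lemma}\label{join}
Let $a,z$ be points which do not agree to depth $1$ at $x$. If $a',z'$ agree with $a,z$ respectively to depth $2n\geq 2$, then $a'z'$ agrees with $az$ to depth $n$. The dual statement holds for intersections of lines. In particular, joins of distinct points and intersections of distinct lines are continuous operations.
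\end{lemma}

\begin{proof}
The angle between $a$ and $z$ at $x$ is $2\pi/3$, which is also their Tits distance. So $[x,a)$ and $[x,z)$ bound a flat sector \cite[II.9.9]{BH}. Its bisector ends at the Tits midpoint of $a$ and $z$, namely $az$. Thus $x_n(az)$ is the midpoint of $x_{2n}(a)$ and $x_{2n}(z)$, and likewise for $a',z'$. For continuity at $(a,z)$, take $x$ in an apartment having both points at infinity.
\end{proof}

\subsection{Panel trees and projectivities}\label{sub:trees}

We recall the following from \cite[Chapters~10 and~11]{Weiss}. To each $\xi\in\D_\pm$ is attached a $(q+1)$-regular \textbf{panel tree} $T_\xi$, whose ends are the elements $\eta$ of $\D$ incident with $\xi$. There is a projection $\pi_\xi\colon X\to T_\xi$ which is constant on rays pointing to $\xi$. For every vertex $x$, it maps $[x,\eta)$ edge by edge onto $[\pi_\xi(x),\eta)$. If $p\notin L$, the union of the geodesics from $L$ to $p$ is the product of a tree with $\RR$, and $\pi_L,\pi_p$ identify this tree with $T_L,T_p$. The resulting isomorphism $T_L\to T_p$ acts on ends by $z\mapsto pz$. The apartment of a triangle $(p,z,z')$ with $z,z'\in L$ is the product with $\RR$ of the geodesic from $z$ to $z'$ in $T_L$.

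For a vertex $y$ of $T_L$, let $\nu_y$ be the uniform probability measure on $L=\partial T_L$ seen from $y$. These measures are all equivalent, and ``almost every $z\in L$'' refers to their class.

Given lines $L,M$ and a point $a$ on neither, the \textbf{perspectivity} $[L;a;M]$ is the map $z\mapsto az\cap M$ from $L$ to $M$. It comes from an isomorphism $T_L\to T_M$, so it preserves null sets. We write $[L_0;a_1;L_1;\dots;a_n;L_n]$ for the result of applying the perspectivities $[L_{i-1};a_i;L_i]$ in succession. Those composites with $L_0=L_n=L$ form the \textbf{projectivity group} $\Pi(L)$, which we regard as a topological subgroup of $\Aut(T_L)$. Perspectivities conjugate these groups to one another.

\begin{lemma}\label{projectivities}
\begin{enumerate}[(i)]
\item The group $\Pi(L)$ is $3$-transitive on $L$ and transitive on the vertices of $T_L$.
\item The tuples $(a_1,L_1,\dots,L_{n-1},a_n)$ for which $[L;a_1;L_1;\dots;a_n;L]$ is defined form an open set, on which this projectivity varies continuously.
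\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in L$, and let $M\neq L$ pass through $p$. Distinct $z_1,z_2\in L\setminus\{p\}$ are sent to any distinct $w_1,w_2\in M\setminus\{p\}$ by the perspectivity with centre $z_1w_1\cap z_2w_2$, which fixes $p$. So the stabilizer of each $p$ is $2$-transitive on $L\setminus\{p\}$. This gives (i), as every vertex is the median of three ends.

Being opposite at a given vertex is an open condition, hence so is non-incidence. By Lemma~\ref{join}, the image of each end of $T_L$ depends continuously on the tuple. The median of three distinct ends is locally constant, and (ii) follows.
\end{proof}

\section{Representations of the projectivity group}\label{sec:proj}

In this section we show that $\D$ is Moufang if $\Pi(L)$ is linear, and we give a measurable criterion for that linearity.

\subsection{Horocyclic projectivities}

For $p\in L$, let $U(L,p)$ be the set of $u\in\Pi(L)$ such that, for every $r$, the element $u$ fixes pointwise the $r$-neighbourhood of some ray of $T_L$ pointing to $p$. It is a normal subgroup of the stabilizer $\Pi(L)_p$.

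\begin{lemma}\label{horo}
Let $L,M,\ell$ be lines through $p$, with $\ell\neq L,M$, and let $a,b\in\ell\setminus\{p\}$. Then $u=[L;a;M;b;L]$ belongs to $U(L,p)$. If $M\neq L$ and $a\neq b$, then $u\neq1$.
\end{lemma}

\begin{proof}
Choose an apartment whose boundary contains $L,p,\ell,a$ and another whose boundary contains $M,p,\ell,b$. In each, these four directions follow one another at angles $\pi/3$. The two apartments share a sector $Q$ pointing to the flag $(p,\ell)$. Let $r\geq1$, and let $x\in Q$ be a vertex at distance more than $8r$ from the sides of $Q$. At $x$, the lines $L,M$ agree to depth $8r$, so do the points $a,b$, and $a$ is opposite $L$.

Let $z\in L$ and $z'=az\cap M$. Because $a$ and $L$ are opposite at $x$, neither the points $a,z$ nor the lines $az,L$ agree to depth $1$. We apply Lemma~\ref{join} three times. The points $z=az\cap L$ and $z'$ agree to depth $4r$. Hence the lines $az$ and $bz'$ agree to depth $2r$. Hence $z=az\cap L$ and $uz=bz'\cap L$ agree to depth $r$.

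So for every end $z$, the rays from $y=\pi_L(x)$ to $z$ and to $uz$ share their first $r$ edges. Writing $y$ as a median, we see that $u$ fixes $y$, and then that it fixes the $r$-ball around $y$ pointwise. The same applies to all the vertices of $[x,p)$, which project onto $[y,p)$. Thus $u\in U(L,p)$.

Suppose $M\neq L$ and $a\neq b$. If $u$ fixed some $z\neq p$, the line $zz'$ would contain $a$ and $b$. It would then equal $\ell$, which does not contain $z$.
\end{proof}

\subsection{Construction of elations}

An \textbf{elation} for a flag $(p,\ell)$ is a collineation fixing all points of $\ell$ and all lines through $p$. The plane is \textbf{Moufang} if, for every flag $(p,\ell)$ and every line $L\neq\ell$ through $p$, these elations are transitive on $L\setminus\{p\}$.

\begin{theorem}\label{moufang}
If for some line $L$ the group $\Pi(L)$ has a faithful continuous finite-dimensional representation over a local field, then $\D$ is Moufang.
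\end{theorem}

\begin{proof}
The hypothesis holds for every line, so let $p,\ell,L$ be as in the definition and put $U=U(L,p)$. An element $u\in U$ fixes arbitrarily large balls of $T_L$. As $\Pi(L)$ is vertex-transitive, some sequence of conjugates of $u$ tends to $1$. The matrix representing $u$ therefore has the characteristic polynomial of the identity, so it is unipotent. By Kolchin's theorem a group of unipotent matrices is nilpotent. Since $U\neq1$ by Lemma~\ref{horo}, its centre $Z$ is non-trivial. Being normal in $\Pi(L)_p$, which is $2$-transitive on $L\setminus\{p\}$, the group $Z$ is transitive on $L\setminus\{p\}$.

It remains to extend each $c\in Z$ to an elation $\tau$. Let $\tau$ fix the points of $\ell$, and on each line $M\neq\ell$ through $p$ set
\[\tau|_M=[L;a;M]\circ c\circ[L;a;M]^{-1},\qquad a\in\ell\setminus\{p\}.\]
This does not depend on $a$, because $c$ commutes with $[L;a;M;b;L]\in U$. So $\tau$ is a permutation of $\D_+$ which extends $c$ and preserves each line through $p$. Any other line has the form $az$ with $a\in\ell\setminus\{p\}$ and $z\in L\setminus\{p\}$. Using this very $a$ in the formula, we see that $\tau$ maps it onto the line through $a$ and $c(z)$. Hence $\tau$ is an elation.
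\end{proof}

\subsection{A measurable criterion for linearity}

\begin{proposition}\label{criterion}
Let $W$ be a finite-dimensional vector space over a local field $k$. Let $\phi$ be a measurable map from $L$ to the set of subspaces of $W$ which is not essentially constant. Suppose that for every $g$ in a dense subset of $\Pi(L)$ there is $h\in\GL(W)$ with $\phi(gz)=h\phi(z)$ for almost every $z$. Then $\Pi(L)$ has a faithful continuous finite-dimensional representation over $k$.
\end{proposition}

\begin{proof}
Let $P$ be the closure of $\Pi(L)$ in $\Aut(T_L)$. We shall use two facts about a Borel map $\psi$ from $L$ to a compact metric space.
\begin{enumerate}[(a)]
\item \emph{If $g_j\to g$ in $P$, then $\psi\circ g_j\to\psi\circ g$ in measure.} Indeed, we may assume $g=1$. The $g_j$ then eventually preserve a given $\nu_y$, and it suffices to approximate $\psi$ by locally constant maps.
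\item \emph{If $N\neq1$ is a closed normal subgroup of $P$, and $\psi\circ g=\psi$ a.e.\ for each $g\in N$, then $\psi$ is essentially constant.} Indeed, by Fubini, almost every $z$ satisfies $\psi(gz)=\psi(z)$ for Haar-almost every $g\in N$. Since $P$ is $2$-transitive on $L$, the group $N$ is transitive, so any two such points give the same value.
\end{enumerate}

Replacing $\phi(z)$ by its top exterior power in $\bigwedge W$, we may assume that $\phi(z)$ is one-dimensional. We may then replace $W$ by the smallest subspace containing almost every $\phi(z)$, since the maps $h$ preserve it. For $g\in P$, consider the vector space
\[I(g)=\{h\in\End(W)\mid h\phi(z)\subset\phi(gz)\text{ for a.e. }z\}.\]
The elements $g$ for which $I(g)$ contains an invertible map $h_g$ form a dense subgroup $H$ of $P$.

We claim that $I(1)$ consists of scalars. For $h\in I(1)$, let $f_h(z)$ be the eigenvalue of $h$ on $\phi(z)$. The functions $f_h$ form a finite-dimensional space, and each takes finitely many values. Modulo null sets, they therefore generate a finite partition of $L$. For $g\in H$ we have $f_h\circ g=f_{h_g^{-1}hh_g}$, so $H$ permutes the parts. By (a), so does $P$, and the kernel of this action is closed. That kernel has finite index in the infinite group $P$, so by (b) there is only one part. Thus $f_h$ is essentially constant, and $h$ is scalar.

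Fix a basis of $W$, and call a matrix normalized if the largest absolute value of its entries is $1$. Such matrices form a compact set. By (a), if $g_j\to g$ and $h_j\in I(g_j)$, then every cluster point of $(h_j)$ lies in $I(g)$. As $H$ is dense, every $I(g)$ therefore contains a normalized matrix. Moreover, if $g_j\to1$ in $P$ and $h_j\in I(g_j)$ is normalized, then
\begin{equation}\label{scalar}
\text{every cluster point of $(h_j)$ is a non-zero scalar.}
\end{equation}
In particular $h_j$ is eventually invertible. So $H$ is open as well as dense, and $H=P$.

Now $I(g)=h_gI(1)=kh_g$ for every $g\in P$. Letting $g$ act on $\End(W)$ through conjugation by $h_g$ thus defines a representation of $P$, which is continuous by \eqref{scalar}. Its kernel leaves $\phi$ invariant, and is trivial by (b).
\end{proof}

\section{Measuring flats}\label{sec:flats}

Let $\Sigma$ be the model apartment. Its vertex set is $A=\ZZ^3/\ZZ(1,1,1)$, generated by $e_1,e_2,e_3$ with $e_1+e_2+e_3=0$, and its oriented edges go from $\alpha$ to $\alpha+e_i$. A \textbf{marked flat} is an isomorphism $F$ from $\Sigma$ onto an apartment of $X$ which respects the orientation of edges. Let $\scrF$ be the space of marked flats, and $\scrF_x$ the compact open subset where $F(0)=x$. The group $A$ acts by $(\alpha F)(\beta)=F(\alpha+\beta)$, and $S_3$ acts by permuting the $e_i$. Both actions commute with the type-preserving automorphisms of $X$.

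We write $p_i=p_i(F)$ for the point at infinity of $F$ in the direction $e_i$, and $L_i=L_i(F)$ for the line in the direction $-e_i$. Thus $L_1=p_2p_3$, $L_2=p_3p_1$ and $L_3=p_1p_2$.

A \textbf{polygon} is a bounded intersection $K$ of half-apartments of $\Sigma$ with non-empty interior. Let $w(K)$ be the number of walls meeting its interior. A \textbf{$K$-cylinder} is a non-empty subset of $\scrF$ obtained by prescribing $F|_K$.

\begin{lemma}\label{measure}
There is a unique measure $m$ on $\scrF$ which, for every polygon $K$, gives each $K$-cylinder the mass
\[\frac{q^{-w(K)}}{(q+1)(q^2+q+1)}.\]
It is invariant under $A$, $S_3$ and the type-preserving automorphisms of $X$. Its restriction $m_x$ to each $\scrF_x$ is a probability measure.
\end{lemma}

\begin{proof}
By Kolmogorov's extension theorem, it suffices to check that for $K\subset K'$ each $K$-cylinder is a union of $q^{w(K')-w(K)}$ distinct $K'$-cylinders. By induction, we may assume that $K'$ is the smallest polygon containing $K$ and a chamber $C\not\subset K$ adjacent to a chamber $C_0\subset K$. The wall between $C_0$ and $C$ bounds $K$, and it is the only wall separating $C$ from $K$. So $w(K')=w(K)+1$.

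Given $F|_K$, there are $q$ candidates for $F(C)$, namely the chambers other than $F(C_0)$ on the edge $F(C\cap C_0)$. Each choice preserves Weyl distances, since a minimal gallery from a chamber of $K$ to $C_0$ stays minimal when prolonged to $C$. Each choice therefore extends to a marked flat \cite[Theorem~5.73]{AB}. The extension is unique on $K'$, because two marked flats agreeing on two chambers agree on all minimal galleries between them.

Invariance is clear from the formula. Finally $m(\scrF_x)=1$, as $x$ lies in $(q+1)(q^2+q+1)$ chambers.
\end{proof}

\begin{lemma}\label{product}
A flat with law $m_x$ can be drawn in two steps.
\begin{enumerate}[(1)]
\item Draw $(p_1,L_1)$ according to $\mu_x^+\otimes\mu_x^-$, conditioned on being opposite at $x$.
\item With $y=\pi_{L_1}(x)$, draw $(p_2,p_3)$ according to $\nu_y\otimes\nu_y$, conditioned on $y$ lying on the geodesic from $p_2$ to $p_3$ in $T_{L_1}$.
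\end{enumerate}
In particular $p_1$ has law $\mu_x^+$ and, given $(p_1,L_1)$, the point $p_2$ has law $\nu_y$.
\end{lemma}

\begin{proof}
By \S\ref{sub:trees}, the apartment of the triangle so drawn contains $x$. The procedure thus defines a probability measure $m'$ on $\scrF_x$. Let $K_n$ be the rhombus with vertices $\pm ne_1$, $ne_1+2ne_2$ and $ne_1+2ne_3$. Then $w(K_n)=2(2n-1)+(4n-1)$. The restriction $F|_{K_n}$ determines $p_1$ and $L_1$ to depth $n$ at $x$. Once $L_1$ is known, it also determines, through $\pi_{L_1}$, the first $2n$ edges of $[y,p_2)$ and of $[y,p_3)$. So a $K_n$-cylinder in $\scrF_x$ has $m'$-mass at most
\[\frac1{(q^2+q+1)q^{4n-2}}\cdot\frac1{(q+1)q^{4n-1}},\]
which is its $m_x$-mass. Both measures have total mass $1$, so equality holds. The $K_n$ exhaust $\Sigma$, whence $m'=m_x$.
\end{proof}

\section{Lyapunov decompositions}\label{sec:lyap}

In this section and the next we make the following assumption, to which Appendix~\ref{app} reduces the problem.
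\begin{itemize}
\item[$(*)$] The group $\Gamma\leq\Aut(X)$ is discrete, type-preserving and acts cocompactly. We are given a local field $k$ and a representation $\rho$ of $\Gamma$ on $V=k^d$ which has unbounded image and is trivial on vertex stabilizers.
\end{itemize}
The measure $m$ induces an $A$-invariant probability measure $\bar m$ on $\Gamma\backslash\scrF$. Up to normalization it is the image of $\sum|\Gamma_x|^{-1}m_x$, where $x$ runs over representatives of the vertex orbits.

Choose $\sigma(x)\in\GL(V)$ for each vertex $x$, in such a way that $\sigma(\gamma x)=\rho(\gamma)\sigma(x)$. Put $\|v\|_x=\|\sigma(x)^{-1}v\|$, where $\|\cdot\|$ is the maximum norm. There are finitely many orbits of edges, so $\|v\|_y\leq C^{d(x,y)}\|v\|_x$ for some constant $C$. Consequently, for $\xi\in\D_\pm$ the \textbf{growth rate}
\[\chi_\xi(v)=\limsup_{n\to\infty}\frac1n\log\|v\|_{x_n(\xi)}\]
does not depend on $x$. The sets $\{\chi_\xi\leq s\}$ and $\{\chi_\xi<s\}$ are subspaces of $V$.

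\subsection{Almost every flat is split}

\begin{definition}
A marked flat, or its triangle $(p_1,p_2,p_3)$, is \textbf{split} if there is a decomposition $V=\bigoplus V_\lambda$ into non-zero subspaces, indexed by \textbf{weights} $\lambda\in\RR^3$ with $\lambda_1+\lambda_2+\lambda_3=0$, such that for all $i$ and $s$
\begin{equation}\label{split}
\{\chi_{p_i}\leq s\}=\bigoplus_{\lambda_i\leq s}V_\lambda
\qquad\text{and}\qquad
\{\chi_{L_i}\leq s\}=\bigoplus_{-\lambda_i\leq s}V_\lambda.
\end{equation}
\end{definition}

We use the multiplicative ergodic theorem of Oseledets \cite{Oseledets} in the following form. For local fields see \cite{Raghunathan} and \cite[Chapter~V, \S2]{Margulis}. The transformation need not be ergodic.

\begin{theorem}\label{MET}
Let $c(n,\omega)\in\GL_d(k)$, $n\in\ZZ$, be a measurable cocycle over an invertible measure-preserving transformation of a standard probability space, with $\|c(\pm1,\cdot)\|$ bounded. For almost every $\omega$ there is a decomposition $k^d=\bigoplus_{s\in\RR}V_s(\omega)$, depending measurably on $\omega$, such that $\lim_{n\to\pm\infty}\frac1n\log\|c(n,\omega)v\|=s$ for all non-zero $v\in V_s(\omega)$.
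\end{theorem}

For any non-zero $v=\sum v_s$, the limits as $n\to+\infty$ and $n\to-\infty$ are then the largest and the smallest $s$ with $v_s\neq0$. So the limit condition characterizes $V_s(\omega)$. Applying the theorem to an invariant measurable subbundle, we see that such a subbundle is almost everywhere the sum of its intersections with the $V_s(\omega)$.

\begin{proposition}\label{aesplit}
Almost every marked flat is split.
\end{proposition}

\begin{proof}
For $i=1,2,3$, apply Theorem~\ref{MET} to the translation $e_i$ of $\Gamma\backslash\scrF$ and the cocycle $\sigma(F(ne_i))^{-1}\sigma(F(0))$. Transporting the result by $\sigma(F(0))$, we get for almost every $F$ a decomposition $V=\bigoplus_sV^i_s(F)$ characterized by
\[\lim_{n\to\pm\infty}\frac1n\log\|v\|_{F(ne_i)}=s\qquad(0\neq v\in V^i_s(F)).\]
Parallel geodesics stay at bounded distance, so $V^i_s(\alpha F)=V^i_s(F)$ for all $\alpha\in A$. Each of the three decompositions thus gives subbundles invariant under all three cocycles. By the remark above, $V$ is almost surely the direct sum of the spaces $V_\lambda=V^1_{\lambda_1}\cap V^2_{\lambda_2}\cap V^3_{\lambda_3}$, and \eqref{split} holds.

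Let $\eps_n(F)$ be the least $\eps\geq0$ such that
\begin{equation}\label{error}
\|v\|_{F(\pm ne_i)}\leq\exp\big(n(\pm\lambda_i+\eps)\big)\,\|v\|_{F(0)}
\end{equation}
for both signs, all $i$ and $\lambda$, and all $v\in V_\lambda$. This function is $\Gamma$-invariant. Expanding $v$ in a basis of $V_\lambda$ shows that $\eps_n\to0$ almost everywhere. Apply \eqref{error} along the sides of the triangle with vertices $0$, $ne_1$, $ne_1+ne_2$, going round once in each direction. If $V_\lambda\neq0$, we obtain
\[|\lambda_1+\lambda_2+\lambda_3|\leq\eps_n(F)+\eps_n\big((ne_1)F\big)+\eps_n\big((ne_1+ne_2)F\big).\]
Since $\bar m$ is $A$-invariant, the right side tends to $0$ in measure. So the left side vanishes almost surely.
\end{proof}

\subsection{Existence of a non-zero weight}

Let $\Gamma$ act on $\mathscr H=L^2(\GL(V))$ by left translations through $\rho$. Coefficients of the regular representation vanish at infinity and $\rho(\Gamma)$ is unbounded, so there is no non-zero invariant vector. By property~(T), there are no almost invariant vectors either.

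Let $E_n(F)$ be the edge from $F(ne_1)$ to $F((n+1)e_1)$. By Lemma~\ref{product}, under each $m_x$ the sequence $(E_n)_{n\geq0}$ is the Markov chain which moves to a uniformly chosen continuation. Consider the Hilbert space of $\Gamma$-equivariant maps $f$ from the set of edges to $\mathscr H$, with $\|f\|^2=\int\|f(E_0)\|^2\,d\bar m$. Let $Sf(E)$ be the mean of $f$ over the continuations of $E$.

\begin{lemma}\label{gap}
The norm $\|S^n\|$ decays exponentially.
\end{lemma}

\begin{proof}
Invariance of $\bar m$ gives $\|f\|^2=\int\|f(E_1)\|^2\,d\bar m$, and hence
\[\|f\|^2-\|Sf\|^2=\int\|f(E_1)-Sf(E_0)\|^2\,d\bar m.\]
So $\|S\|\leq1$, and it suffices to show that $\|S^2\|<1$. Otherwise there are unit vectors $f_j$ such that $h_j=Sf_j$ and $Sh_j$ both have norm tending to $1$. By the identity, whenever $E'$ continues $E$ we have
\[f_j(E')-h_j(E)\to0\qquad\text{and}\qquad h_j(E')-Sh_j(E)\to0.\]
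Thus $h_j(E)-h_j(\tilde E)\to0$ if $E$ and $\tilde E$ have a common continuation or continue a common edge. By \S\ref{sub:points}, this covers any two edges with the same terminus or the same origin. In two adjacent chambers, the edges of a given type share their origin or their terminus. Following a gallery, we get $h_j(\gamma E)-h_j(E)\to0$ for every edge $E$ and every $\gamma\in\Gamma$. As $\mathscr H$ has no almost invariant vectors, $h_j(E)\to0$ for every $E$. This contradicts $\|h_j\|\to1$.
\end{proof}

\begin{proposition}\label{nonzero}
The split flats having a weight with $\lambda_2<\lambda_3$ form a set of positive measure.
\end{proposition}

\begin{proof}
Suppose not. By $S_3$-invariance, almost surely every weight has three equal coordinates, and is therefore zero. Let $B_r=\{g\in\GL(V)\mid\log\|g^{\pm1}\|\leq r\}$, for the operator norm. Given $\delta>0$, put
\[\beta_n=\bar m\{F\mid\sigma(F(0))^{-1}\sigma(F(ne_1))\in B_{\delta n}\}.\]
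Applying \eqref{error} to $F$ and to $(ne_1)F$ shows that $\beta_n\to1$.

For an edge $E$ with origin $x$, let $f_r(E)\in\mathscr H$ be the indicator function of $\sigma(x)B_r$. The map $f_r$ is equivariant and $\|f_r\|^2=\vol(B_r)$. On the event defining $\beta_n$ we have $\sigma(F(ne_1))B_1\subset\sigma(F(0))B_{\delta n+1}$. Therefore
\[\beta_n\vol(B_1)\leq\langle S^nf_1,f_{\delta n+1}\rangle\leq\|S^n\|\vol(B_1)^{1/2}\vol(B_{\delta n+1})^{1/2}.\]
The Haar measure of $\GL(V)$ is the additive Haar measure of $\End(V)$ multiplied by a power of $|\det|$, so $\vol(B_r)$ grows at most exponentially in $r$. For small $\delta$, Lemma~\ref{gap} now gives $\beta_n\to0$, a contradiction.
\end{proof}

\section{Non-linearity of exotic lattices}\label{sec:end}

\subsection{Almost every perspectivity is linear}

We keep assumption $(*)$. For $\xi\in\D_\pm$ and $s\in\RR$, set
\[W_\xi^s=\{\chi_\xi\leq s\}/\{\chi_\xi<s\}.\]
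For given $\xi$, this space is non-zero for at most $d$ values of $s$. For $\eta$ incident with $\xi$ and $t\in\RR$, define
\[\phi_\xi^{s,t}(\eta)=\text{the image of }\{\chi_\xi\leq s\}\cap\{\chi_\eta\leq t\}\text{ in }W_\xi^s.\]
Since $\chi_\eta(v)$ is a Borel function of $(\eta,v)$, the map $\phi^{s,t}_L$ is measurable for the completed measures on $L$.

\begin{lemma}\label{key}
Let $(p,z,z')$ be a split triangle and $L=zz'$. For each $s$ there is a linear isomorphism $W_L^s\to W_p^{-s}$, depending only on $p$, $L$ and $s$, which maps $\phi_L^{s,t}(z)$ onto $\phi_p^{-s,t-s}(pz)$ for all $t$.

If some weight has $\lambda_1=-s$ and $\lambda_2\leq t<\lambda_3$, then $\phi_L^{s,t}(z)\neq\phi_L^{s,t}(z')$.
\end{lemma}

\begin{proof}
Here $(p_1,p_2,p_3)=(p,z,z')$, so that $L_1=L$ and $L_3=pz$. By \eqref{split}, the space
\[Y=\{\chi_L\leq s\}\cap\{\chi_p\leq-s\}=\bigoplus_{\lambda_1=-s}V_\lambda\]
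maps isomorphically onto both $W_L^s$ and $W_p^{-s}$. This gives the isomorphism, whose definition does not involve $z$ or $z'$. Viewed in $Y$, the subspaces $\phi_L^{s,t}(z)$, $\phi_p^{-s,t-s}(pz)$ and $\phi_L^{s,t}(z')$ are the sums of those $V_\lambda\subset Y$ which satisfy, respectively,
\[\lambda_2\leq t,\qquad-\lambda_3\leq t-s,\qquad\lambda_3\leq t.\]
The first two conditions are equivalent, since $-\lambda_3=\lambda_1+\lambda_2=\lambda_2-s$. Comparing the first with the third gives the last assertion.
\end{proof}

\begin{theorem}\label{local}
Under assumption $(*)$, the plane $\D$ is Moufang.
\end{theorem}

\begin{proof}
Call a non-incident pair $(p,L)$ \textbf{good} if for almost every $z\in L$ there is $z'\in L$ such that $(p,z,z')$ is split. By Proposition~\ref{aesplit} and Lemma~\ref{product}, almost every pair which is opposite at a given vertex is good. There are countably many vertices, so almost every non-incident pair is good.

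If $(a,L)$ and $(a,M)$ are good, compose the isomorphisms $W_L^s\to W_a^{-s}\to W_M^s$ of Lemma~\ref{key}. Since perspectivities preserve null sets, the composite $h$ satisfies
\begin{equation}\label{equivariance}
\phi_M^{s,t}\big([L;a;M](z)\big)=h\,\phi_L^{s,t}(z)\qquad\text{for almost every }z\in L.
\end{equation}

By Proposition~\ref{nonzero} and Lemma~\ref{product}, the lines $L$ in a set of positive measure have the following property: for some point $p$, and for $(z,z')$ in a subset of $L\times L$ of positive measure, the triangle $(p,z,z')$ is split and has a weight with $\lambda_2<\lambda_3$. By Fubini, we can fix such a line $L$ for which moreover $(a,L)$ is good for almost every $a\notin L$. By Lemma~\ref{key}, each of these pairs $(z,z')$ is separated by one of the countably many maps $\phi_L^{s,t}$ with $W_L^s\neq0$ and $t$ rational. So one of these maps, say $\phi=\phi_L^{s,t}$, is not essentially constant.

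For each $n$, almost every tuple defining a projectivity $g=[L;a_1;L_1;\dots;a_n;L]$ has all its consecutive point--line pairs good. Such tuples are dense, as the measures on $\D_\pm$ have full support and the defining condition is open. By Lemma~\ref{projectivities}(ii), the corresponding projectivities are dense in $\Pi(L)$. For each of them, \eqref{equivariance} provides $h\in\GL(W_L^s)$ with $\phi(gz)=h\phi(z)$ almost everywhere. Proposition~\ref{criterion} and Theorem~\ref{moufang} now show that $\D$ is Moufang.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Suppose that some homomorphism $\Gamma\to\GL_d(R)$ has infinite image. By Lemma~\ref{reduction}, a finite index subgroup of $\Gamma$ satisfies $(*)$. By Theorem~\ref{local} the plane $\D$ is Moufang. Hence $X$ is Bruhat--Tits, contrary to the hypothesis.\qed

\appendix

\section{From commutative rings to local fields}\label{app}

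The following reduction is standard; compare \cite[Appendix~A]{BCL}. It uses \cite[Lemma~2.1]{BG}: \emph{given an infinite subset of a finitely generated integral domain, the domain can be embedded in a local field so that this subset becomes unbounded.}

\begin{lemma}\label{reduction}
Let $\Gamma\leq\Aut(X)$ be discrete and act cocompactly. If $\rho\colon\Gamma\to\GL_d(R)$ has infinite image, with $R$ a commutative unital ring, then some finite index subgroup of $\Gamma$ has a representation satisfying $(*)$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is finitely generated, so we may take $R$ finitely generated, hence Noetherian. It then has finitely many minimal primes $\mathfrak p_i$, whose intersection is a nilpotent ideal. The kernel of $\GL_d(R)\to\prod_i\GL_d(R/\mathfrak p_i)$ is thus a nilpotent group. If $\Gamma$ had finite image in every factor, then $\rho(\Gamma)$ would be virtually nilpotent, and hence finite by property~(T). So we may assume that $R$ is a domain. Applying the quoted lemma to the entries of the matrices in $\rho(\Gamma)$, we obtain an unbounded representation over a local field, still denoted by $\rho$.

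By Malcev's theorem, the finitely generated linear group $\rho(\Gamma)$ is residually finite. The groups $\rho(\Gamma_x)$ are finite and fall into finitely many conjugacy classes, so some finite index normal subgroup $\Lambda$ of $\rho(\Gamma)$ meets all of them trivially. The type-preserving subgroup of $\rho^{-1}(\Lambda)$ has finite index in $\Gamma$ and satisfies $(*)$.
\end{proof}

\end{document}
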